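\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\inv}{^{-1}}
\renewcommand{\hat}{\widehat}

\title[Relative cubulation of small cancellation free products]{A Direct Proof of Relative Cubulation for Small Cancellation Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Einstein and Ng proved that a $C'(\frac16)$--quotient of a free product of relatively cubulated groups is relatively cubulated. We give a short combinatorial proof. We first enlarge the cube complex of each factor so that every syllable of a relator moves a base vertex across a single cube. Cocompactness and the cell stabilizers of the complex dual to the walls of Martin and Steenbock can then be obtained from a Helly property that follows from Greendlinger's lemma. No boundaries or relatively quasiconvex subgroups are involved. The same argument proves the theorem of Martin and Steenbock on proper cocompact actions.
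\end{abstract}

\maketitle

\section{Introduction}

Actions on CAT(0) cube complexes are a major source of residual finiteness. Agol proved that cocompactly cubulated hyperbolic groups are residually finite \cite{Agol}. For relatively hyperbolic groups, Einstein and Groves introduced \textbf{relatively geometric actions} \cite{EG20}, which are cocompact but need not be proper. They showed that a group with such an action inherits residual finiteness from its peripheral subgroups \cite[Corollary 1.7]{EG22}. This article gives a new proof of the following combination theorem.

\begin{theorem}[Einstein--Ng \cite{EN}]\label{T:main}
Let $(A_1,\mc P_1),\dots,(A_n,\mc P_n)$, $n\ge2$, be finitely generated relatively hyperbolic pairs, each with a relatively geometric action on a CAT(0) cube complex. Let $G$ be the quotient of $A_1*\dots*A_n$ by a finite set of relators satisfying $C'(\frac16)$, and put $\mc P=\bigcup_i\mc P_i$. Then the relatively hyperbolic pair $(G,\mc P)$ has a relatively geometric action on a CAT(0) cube complex.
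\end{theorem}

By letting each $A_i$ act on a point, Einstein and Ng deduce that $G$ is residually finite whenever the $A_i$ are.

Wise cubulated the classical $C'(\frac16)$ groups \cite{Wise}. Martin and Steenbock proved the analogue of Theorem~\ref{T:main} for proper cocompact actions \cite{MS}. They blow up the vertices of a polygonal complex to copies of the cube complexes of the factors, and extend the hyperplanes of these \emph{fibers} across the polygons to obtain walls. Jankiewicz and Wise reproved that result for $C'(\frac1{20})$ \cite{JW}, using cubical small cancellation theory and the relative cocompactness theorem of Hruska and Wise \cite{HW}.

In Theorem~\ref{T:main} the blow-up need not be locally finite. The proof in \cite{EN} shows that the stabilizers of two families of walls are full and relatively quasiconvex, and that their limit sets separate the Bowditch boundary. This uses generalized fine graphs, acylindricity and a comparison of two peripheral structures. The cube complex then comes from the boundary criterion of \cite{EG20,EKN}. The same machinery is applied to random quotients in \cite{EKMNS}.

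We use one family of walls and examine its dual cube complex directly. The obstacle is that disjoint hyperplanes of a fiber may extend to walls that cross in a polygon, as in the example in \cite[Section 3]{JW}. We remove it by creating these crossings beforehand, inside the factor. We call the resulting actions \textbf{adapted} (Definition~\ref{D:adapted}). They satisfy a combination theorem with no hypothesis on stabilizers.

\begin{theorem}\label{T:adapted}
Let $G$ be the quotient of $A_1*\dots*A_n$ by a finite set of relators satisfying $C'(\frac16)$. Suppose that each $A_i$ has a cocompact action on a CAT(0) cube complex $E_i$ that is adapted to the syllables of the relators. Then $G$ acts cocompactly on a CAT(0) cube complex $C$ such that:
\begin{enumerate}
\item each $E_i$ embeds $A_i$--equivariantly in $C$, and
\item every infinite vertex stabilizer of $C$ is conjugate to the stabilizer in some $A_i$ of a vertex of $E_i$.
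\end{enumerate}
\end{theorem}

Several ideas come from earlier work. The blow-up and its walls are those of \cite{MS}, and our description of the spaces follows \cite{EKMNS}. Galleries, convex carriers, and the study of cubes through intersections of carriers go back to \cite{Wise,MS}. The midpoint argument in Proposition~\ref{P:separate} is taken from \cite[Section 7]{EN}; compare \cite{Wise,AO}. The move in Lemma~\ref{L:move} goes in the opposite direction to Shepherd's removal of shallow quarterspaces \cite{Shepherd} and to the panel collapse of Hagen and Touikan \cite{HT}. Our contributions are the reduction to adapted actions, a short derivation of the geometry of walls from the Helly property, and a direct computation of stabilizers. No result of \cite{EN} or \cite{MS} is assumed.

\subsection{Structure of this paper}
Section~\ref{S:background} states the standard results that we quote. In Section~\ref{S:adapt} we show that relatively geometric actions can be adapted. Section~\ref{S:taut} proves the Helly property and applies it to galleries. We construct the walls in Section~\ref{S:walls} and prove both theorems in Section~\ref{S:dual}.

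\section{Background}\label{S:background}

\subsection{Relatively geometric actions}
Groups act on cube complexes by cubical automorphisms, and cocompact means that there are finitely many orbits of cubes. A finite collection $\mc P$ of subgroups of a group $K$ is \textbf{almost malnormal} if, for $P,P'\in\mc P$ and $g\in K$, the group $P\cap gP'g\inv$ is finite unless $P=P'$ and $g\in P$. This holds when $(K,\mc P)$ is relatively hyperbolic \cite[Proposition 2.36]{Osin}, and it is the only consequence of relative hyperbolicity that we use.

\begin{definition}[cf.\ \cite{EG20}]
Let $\mc P$ be almost malnormal in $K$. A subgroup is \textbf{admissible} if it is finite or has finite index in a conjugate of a member of $\mc P$. An action of $(K,\mc P)$ on a CAT(0) cube complex is \textbf{relatively geometric} if it is cocompact, each $P\in\mc P$ fixes a point, and all cube stabilizers are admissible.
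\end{definition}

\begin{lemma}\label{L:admissible}
Suppose that all vertex stabilizers are admissible. If $H\le K$ contains the pointwise stabilizer $H_0$ of a finite nonempty set of vertices with finite index, then $H$ is admissible. In particular, all cube stabilizers are admissible.
\end{lemma}

\begin{proof}
Assume $H_0$ is infinite. By almost malnormality, the stabilizers of the given vertices have finite index in the same conjugate $P$ of a member of $\mc P$. Hence so does $H_0$. If $g\in H$, then $P\cap gPg\inv$ is infinite, so $g\in P$.
\end{proof}

\subsection{CAT(0) cube complexes}
For the facts in this subsection, see \cite{Sageev,Roller,SageevNotes}. The \textbf{carrier} $N(h)$ of a hyperplane $h$ is the union of the cubes that meet $h$. It is a convex subcomplex isomorphic to $h\times[0,1]$.
\begin{itemize}
\item[(C1)] Finitely many pairwise intersecting convex subcomplexes have a common vertex. Two disjoint convex subcomplexes are separated by a hyperplane.
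\item[(C2)] Finitely many pairwise crossing hyperplanes meet a common cube. If they are dual to edges at one vertex, then these edges span a cube.
\item[(C3)] A maximal cube is the only cube that meets all of its hyperplanes. Hence, if there are finitely many orbits of finite families of pairwise crossing hyperplanes, then the action is cocompact.
\end{itemize}

A \textbf{pocset} is a poset with an order-reversing involution $*$ such that $\mf h$ and $\mf h^*$ are never comparable. An \textbf{orientation} chooses one member of each pair $\{\mf h,\mf h^*\}$, so that no two chosen elements satisfy $\mf a\le\mf b^*$. Join two orientations by an edge if they differ on exactly one pair.
\begin{itemize}
\item[(C4)] Two orientations lie in the same component of this graph exactly when they differ on finitely many pairs. Each component is the $1$--skeleton of a CAT(0) cube complex, whose hyperplanes correspond to the pairs on which its vertices do not all agree. For the pocset of halfspaces of a CAT(0) cube complex $E$, the orientations given by the vertices of $E$ form a component, and this recovers $E$.
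\end{itemize}

\subsection{Small cancellation free products and the graph $X$}
Let $F=A_1*\dots*A_n$. The letters of the normal form $f=a_1\cdots a_m$ are the \textbf{syllables} of $f$, and $|f|=m$. The element $f$ is \textbf{weakly cyclically reduced} if $m\le1$ or $a_m\ne a_1\inv$. For a finite set $\mc R\subseteq F$, let $\mc R^*$ be the set of weakly cyclically reduced conjugates of elements of $\mc R^{\pm1}$. The condition $C'(\frac16)$ asks that $|r|\ge6$ for all $r\in\mc R^*$, and that $|p|<\frac16|r|$ whenever $r=pu$ and $r'=pu'$ are distinct elements of $\mc R^*$ and no syllables cancel in either product.

Fix such an $\mc R$, let $M$ be its normal closure, and let $G=F/M$. The factors embed in $G$ \cite[Corollary V.9.4]{LS}. After conjugating, we assume that the first and last syllables of each relator lie in different factors. Let $S_i$ be the finite set of syllables of elements of $\mc R^{\pm1}$ that lie in $A_i$.

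In the setting of Theorem~\ref{T:main}, $G$ is hyperbolic relative to the factors \cite{Pankratev}. Peripheral subgroups that are relatively hyperbolic may be replaced by their own peripheral subgroups \cite[Corollary 1.14]{DS}, so $(G,\mc P)$ is relatively hyperbolic.

Let $T$ be the Bass--Serre tree with vertex set $F\sqcup\bigsqcup_iF/A_i$ and a unit edge from $f$ to $fA_i$ for all $f$ and $i$. The group $M$ acts freely on $T$. The graph $X=M\backslash T$ has vertex set $G\sqcup\bigsqcup_iG/A_i$. Each conjugate of a relator translates along an axis in $T$, and one period of this axis projects to a closed path $R$ in $X$. We call $R$ a \textbf{polygon}, disregarding base point and direction, and write $|R|$ for its length. The action of $G$ on $X$ has trivial edge stabilizers and finitely many orbits of edges and of polygons. Thus each edge lies in finitely many polygons.

\begin{proposition}\label{P:X}
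Attaching a disc to $X$ along each polygon gives a simply connected $C'(\frac16)$ complex. Consequently:
\begin{enumerate}
\item\label{I:piece} Polygons are embedded cycles. If distinct polygons $R$ and $U$ meet, then $R\cap U$ is a vertex or an arc, of length at most $\frac16(|R|-1)$.
\item\label{I:green} (Greendlinger's lemma.) A nontrivial cyclically reduced closed path in $X$ is either a polygon, or has non-overlapping cyclic subpaths $\alpha_1,\dots,\alpha_t$ such that $\alpha_j$ is a subpath of a polygon $R_j$ and
\[
|\alpha_j|>\tfrac16(3+w_j)|R_j|,\qquad w_j\in\{1,2,3\},\qquad w_1+\dots+w_t\ge6 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The conjugates of the relators generate $M=\pi_1X$, so the complex is simply connected. Its pieces lift to overlaps of distinct axes.

Let $r\ne r'$ be conjugates of elements of $\mc R^{\pm1}$, with translation lengths $2m\le2m'$, that translate in the same direction along a common segment $J$ of length $d\ge1$. We must show that $d<m/3$. Shortening $J$, we may assume $d<2m$. Inverting both elements if necessary, we may assume that $J$ starts at a coset vertex if either of its ends is one. Conjugate so that the vertex $1$ is the start of $J$ or immediately precedes it on the axis of $r$. Then $r,r'\in\mc R^*$ and $|r|=m$, and the two normal forms begin with the same $\lceil d/2\rceil$ syllables. Hence $d/2<m/6$.

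Items \eqref{I:piece} and \eqref{I:green} hold in every simply connected $C'(\frac16)$ complex. For the facts that cells embed and have connected intersections, see \cite{Wise} or \cite[Section 6]{OP}. Item \eqref{I:green} is \cite[Theorem V.4.5]{LS}, with the edges as generators and the polygons as relators.
\end{proof}

\section{Adapting the cubulations of the factor groups}\label{S:adapt}

\begin{definition}\label{D:adapted}
An action of a group $A$ on a CAT(0) cube complex is \textbf{adapted} to a finite set $S\subseteq A$ if no element exchanges the two sides of a hyperplane, and there is a vertex $x$ such that, for each $s\in S$, the vertices $x$ and $sx$ are opposite in a cube of even (possibly zero) dimension.
\end{definition}

In Theorem~\ref{T:adapted}, the action of $A_i$ is required to be adapted to $S_i$. The main result of this section is:

\begin{proposition}\label{P:adapt}
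If $(A,\mc P)$ has a relatively geometric action on a CAT(0) cube complex, then for every finite $S\subseteq A$ it has one that is adapted to $S$.
\end{proposition}

We need two lemmas. In both, $(A,\mc P)$ acts relatively geometrically on $E$, and $h,h'$ are disjoint hyperplanes such that $I=N(h)\cap N(h')$ is nonempty. For a vertex $z\in I$, let $c_z$ be the unordered pair of edges at $z$ dual to $h$ and $h'$. Call an edge \textbf{heavy} if its stabilizer is infinite, and \textbf{light} otherwise.

\begin{lemma}\label{L:corners}
The graph formed by the heavy edges has finite components, and the pairs $c_z$ lie in finitely many $A$--orbits.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a component. By almost malnormality, the stabilizers of its vertices have finite index in a single infinite conjugate $P$ of a member of $\mc P$. If $z$ and $az$ are vertices of $\Sigma$, then $P\cap aPa\inv$ is infinite, so $az$ lies in the finite set $Pz$. There are finitely many orbits of vertices, so $\Sigma$ is finite.

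For the second assertion, we may assume that $I$ is infinite. First let $z$ be an endpoint of a light edge $t$ of $I$. Since $h$ and $h'$ do not cross, $t$ is dual to neither, so it spans a square with each edge of $c_z$. By cocompactness there are finitely many orbits of light edges, and each light edge lies in finitely many squares. So these $c_z$ lie in finitely many orbits.

Since $I$ is connected and infinite, every other vertex $z'\in I$ is joined by heavy edges to such a vertex $z$. The pair $c_z$ determines $\{h,h'\}$ and the finite heavy component of $z$. It therefore determines, equivariantly, a finite set of pairs that contains $c_{z'}$.
\end{proof}

\begin{lemma}\label{L:move}
There is a relatively geometric action of $(A,\mc P)$ on a CAT(0) cube complex $E'$, and an equivariant embedding $E\to E'$ that is bijective on hyperplanes, such that two hyperplanes cross in $E'$ exactly when they cross in $E$ or form a translate of $\{h,h'\}$.
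\end{lemma}

\begin{proof}
Let $\mf a$ and $\mf b$ be the disjoint halfspaces bounded by $h$ and $h'$. In the pocset of halfspaces of $E$, delete the relations $\mf a<\mf b^*$ and $\mf b<\mf a^*$ and all their translates. Since $I\neq\emptyset$, no halfspace lies strictly between the two terms of a deleted relation. The remaining relation is therefore transitive, and we again have a pocset. Let $E'$ be the complex given by (C4) that contains the vertices of $E$. Hyperplanes whose halfspaces remain nested do not cross in $E'$. Switching both $h$ and $h'$ at a vertex of $I$ now gives an orientation, so $h$ and $h'$ do cross. Each $P\in\mc P$ still fixes a point.

\textbf{Claim: the action on $E'$ is cocompact.}
A finite family of hyperplanes that pairwise cross in $E'$ has pairwise intersecting carriers in $E$. By (C1) it is dual to a set $B$ of edges of $E$ at one vertex. Any two edges of $B$ span a square of $E$ or form a translate of some $c_z$. By Lemma~\ref{L:corners} such pairs lie in finitely many orbits. So a light edge belongs to finitely many of them, and hence to finitely many sets $B$. The remaining sets $B$ consist of heavy edges, of which there are finitely many at each vertex. Thus there are finitely many orbits of sets $B$, and (C3) applies.

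\textbf{Claim: the vertex stabilizers of $E'$ are admissible.}
By (C2) and (C3), each maximal cube of $E'$ is spanned by a set $B$ as above. So a vertex $\omega$ of $E'$ is obtained from a vertex $z$ of $E$ by switching a finite set $D$ of hyperplanes dual to edges of $E$ at $z$. Choose $z$ with $|D|$ minimal, and write $z_l$ for the neighbor of $z$ across $l\in D$.

No $l\in D$ crosses all other members of $D$ in $E$, or we could replace $z$ by $z_l$. So the side of $l$ chosen by $\omega$ is disjoint in $E$ from another halfspace chosen by $\omega$. No hyperplane outside $D$ has this property: its chosen side contains $z$ and all the $z_l$, and every chosen halfspace contains one of these vertices. Hence $\omega$ determines $D$, and then $z$. The stabilizer of $\omega$ is thus the stabilizer of $(z,D)$. It contains the pointwise stabilizer of $\{z\}\cup\{z_l:l\in D\}$ with finite index, so it is admissible by Lemma~\ref{L:admissible}.

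Applying Lemma~\ref{L:admissible} to $E'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:adapt}]
Pass to the cubical subdivision, and let $x$ be one of the original vertices. The action remains relatively geometric by Lemma~\ref{L:admissible}. Now no element exchanges the sides of a hyperplane, and for $s\in S$ the set $D_s$ of hyperplanes separating $x$ from $sx$ has even size.

Suppose some $D_s$ contains two disjoint hyperplanes. Any hyperplane between them also lies in $D_s$, so we can choose the two with none between them. Their carriers then meet by (C1), and we apply Lemma~\ref{L:move}. This changes neither the sets $D_s$ nor the action on halfspaces, and it lowers the total number of disjoint pairs within these sets. After finitely many steps the members of each $D_s$ pairwise cross. Then no hyperplane separates $x$ from a member of $D_s$, so $x$ and $sx$ are opposite in a cube by (C1) and (C2).
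\end{proof}

\section{A Helly property and galleries in $X$}\label{S:taut}

\subsection{Taut subgraphs}

\begin{definition}
A nonempty connected subgraph $Z\subseteq X$ is \textbf{taut} if it contains every polygon $R$ that has a subpath of length at least $\frac13|R|$ in $Z$.
\end{definition}

Polygons are taut by Proposition~\ref{P:X}\eqref{I:piece}.

\begin{proposition}\label{P:helly}
Taut subgraphs are convex. Finitely many pairwise intersecting taut subgraphs have a common vertex, and their intersection is taut.
\end{proposition}

\begin{proof}
Consider a cyclically reduced closed path that is not a polygon. Suppose it is divided by two or three corners into sides, none of which has a subpath that is more than half of a polygon. Each $\alpha_j$ in Greendlinger's lemma then has a corner in its interior. So either $t=2$ and $w_1=w_2=3$, or there are three corners, $t=3$ and some $w_j\ge2$. In either case:
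\begin{itemize}
\item[$(*)$] some subpath $\alpha$ runs along a polygon $R$, has exactly one corner in its interior, and satisfies $|\alpha|>\frac23|R|$. If there are two corners, then $|\alpha|>\frac56|R|$.
\end{itemize}

Suppose a taut subgraph $Z$ is not convex. Then some nontrivial geodesic $\gamma$ has its endpoints, but none of its edges, in $Z$. Close it up by a shortest path $\beta$ in $Z$. Neither path runs along more than half of a polygon; for $\beta$ this follows from tautness. Either $\gamma\beta$ is a polygon $R$, or $(*)$ provides a polygon $R$. In both cases $R$ contains an edge of $\gamma$, and $\beta$ runs along more than $\frac56-\frac12=\frac13$ of $R$. Hence $R\subseteq Z$, a contradiction. It follows that nonempty intersections of taut subgraphs are connected, and so are taut.

Next suppose that taut subgraphs $Z_1,Z_2,Z_3$ meet pairwise but have no common vertex. Take a shortest closed path $\gamma_1\gamma_2\gamma_3$ with $\gamma_i\subseteq Z_i$. Its sides are nontrivial geodesics, and by minimality it does not backtrack at a corner. If it is a polygon, then one side is at least a third of it, so one $Z_i$ contains it and the opposite corner is a common vertex. So it is not a polygon, and $(*)$ gives $\alpha$, say with $\alpha\subseteq\gamma_1\gamma_2$. One of the two parts of $\alpha$, say the part in $\gamma_1$, is longer than $\frac13|R|$. Thus $R\subseteq Z_1$. Replace $\alpha$ by its complement in $R$, and count this complement as part of $\gamma_1$. The closed path becomes shorter, a contradiction.

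For larger families, replace two members by their intersection and use induction.
\end{proof}

\subsection{Galleries}

\begin{definition}
Two points of a polygon $R$, not necessarily vertices, are \textbf{opposite} if both arcs of $R$ between them are longer than $\frac12|R|-\frac16$. A \textbf{gallery} of length $k\ge1$ is a sequence $p_0,R_1,p_1,\dots,R_k,p_k$ in which $p_{j-1}$ and $p_j$ are opposite points of the polygon $R_j$, and consecutive polygons are distinct.
\end{definition}

\begin{proposition}\label{P:gallery}
Every gallery has the following properties.
\begin{enumerate}
\item\label{I:shortcut} If $k\ge3$ and a polygon $U$ meets $R_1$ and $R_k$, then $k=3$ and $U=R_2$.
\item\label{I:taut} $R_i\cap R_j=\emptyset$ for $j\ge i+2$, and $R_1\cup\dots\cup R_k$ is taut.
\item\label{I:return} If $k\ge2$, then $p_0\notin R_k$. For every $k$, $p_0\ne p_k$.
\end{enumerate}
\end{proposition}

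\begin{proof}
If \eqref{I:shortcut} holds for a gallery and its subgalleries, then so does \eqref{I:taut}. Indeed, taking $U=R_i$ gives the disjointness. A polygon $U$ outside the gallery meets at most two of the $R_j$, and so meets their union in total length less than $\frac13|U|$. Also, \eqref{I:taut} implies \eqref{I:return}, because $R_1\cap R_2$ is too short to contain $p_0$ and $p_1$.

We prove \eqref{I:shortcut} by induction on $k$. Put $R=R_{k-1}$, $Z'=R_1\cup\dots\cup R_{k-2}$ and $Z=Z'\cup R$. By induction, $Z$ is taut and $Z'\cap R=R_{k-2}\cap R$.

\textbf{Claim: no polygon $V\ne R$ meets both $Z'$ and $R\cap R_k$.}
Otherwise the connected set $V\cap Z$ meets both $Z'$ and $R$, so it meets $Z'\cap R$. Then
\[
(R_{k-2}\cap R)\cup(V\cap R)\cup(R_k\cap R)
\]
is connected and has length at most $\frac12(|R|-1)$. It contains the opposite points $p_{k-2}$ and $p_{k-1}$, which is impossible. This proves the claim.

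Taking $V=R_k$ gives $Z\cap R_k=R\cap R_k$. If $U$ meets $R_1$ and $R_k$, then Proposition~\ref{P:helly}, applied to $U$, $Z$ and $R_k$, shows that $U$ meets $R\cap R_k$. By the claim, $U=R_{k-1}$. Since $U$ meets $R_1$, the induction hypothesis gives $k=3$.
\end{proof}

\section{The blow-up and its walls}\label{S:walls}

We now assume the hypotheses of Theorem~\ref{T:adapted}. Let $x_i\in E_i$ be the vertex provided by Definition~\ref{D:adapted}.

\subsection{The blow-up}
For $s\in S_i$, a combinatorial geodesic from $x_i$ to $sx_i$ amounts to an ordering of the pairwise crossing hyperplanes that separate these vertices. Choose such geodesics $\sigma_s$ so that $s\sigma_{s\inv}$ is the reverse of $\sigma_s$. This is possible even when $s=s\inv$. In that case $s$ fixes none of the separating hyperplanes, since it would exchange the sides of a fixed one, so we can order them as $h_1,\dots,h_q,sh_q,\dots,sh_1$.

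To each vertex $v$ of $X$ we assign a \textbf{fiber} $E_v$. For $v=g\in G$ it is a single point, also called $g$. For $v=gA_i$ it is the component $gE_i$ of $G\times_{A_i}E_i$. The \textbf{blow-up} $Y$ is the cube complex obtained from the disjoint union of the fibers by joining $g$ to $gx_i$ by a path of $L$ \textbf{horizontal} edges, for all $g$ and $i$. We choose $L$ below. Collapsing the fibers, and scaling horizontal edges by $1/L$, gives an equivariant map $\pi\colon Y\to X$.

A polygon $R$ lifts to a cycle $\hat R$ in $Y$: where $R$ passes through $g,gA_i,gs$, insert the path $g\sigma_s$. These lifts are equivariant and do not depend on the direction of $R$. They have even length, since $X$ is bipartite and each $\sigma_s$ has even length. Attaching discs along them makes $Y$ simply connected, because collapsing the contractible fibers is then a homotopy equivalence to the complex of Proposition~\ref{P:X}.

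Let $\nu$ bound the number of non-horizontal edges in any $\hat R$, and set $L=3\nu+3$. The midpoints of two antipodal edges cut $\hat R$ into halves whose projections have length at least $\frac12|R|-\frac{\nu}{2L}$. So these midpoints project to opposite points of $R$.

\subsection{Walls and carriers}
The hyperplanes of $Y$ are the hyperplanes of the fibers and the midpoints of the horizontal edges. Each projects to a single point of $X$, its \textbf{door}. A cycle $\hat R$ crosses each hyperplane at most once.

\begin{definition}
Let $\Theta$ be the graph whose vertices are the hyperplanes of $Y$, with an edge labeled $R$ between two hyperplanes whenever they are dual to antipodal edges of $\hat R$. A \textbf{wall} $W$ is a component of $\Theta$. Its doors and dual edges are those of its hyperplanes, and its polygons are the labels of its edges. Its \textbf{carrier} $N(W)\subseteq X$ is the union of its polygons. If it has no polygons, then $N(W)$ is the smallest subgraph containing its one door.
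\end{definition}

The edges of $\Theta$ at a vertex have distinct labels. So the doors and labels along a nontrivial reduced path in $\Theta$ form a gallery. By Proposition~\ref{P:gallery}\eqref{I:return}, \emph{distinct hyperplanes of a wall have distinct doors}.

Every square and every $\hat R$ has an even number of edges dual to $W$. By simple connectivity, so does every closed path in $Y$. Thus $W$ partitions the vertices of $Y$ into two \textbf{sides}, and the edges between the sides are exactly those dual to $W$. If a vertex $v$ is a door of $W$, then the sides cut $E_v$ along a single hyperplane. Otherwise $E_v$ lies on one side. Two walls \textbf{cross} if each side of one meets each side of the other.

\begin{lemma}\label{L:carrier}
Carriers of walls are taut, and each edge of $X$ lies in $N(W)$ for only finitely many walls $W$. If a vertex $v\in N(W)$ is not a door of $W$, then the set of edges of $N(W)$ at $v$ is finite and nonempty.
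\end{lemma}

\begin{proof}
An edge lies in finitely many polygons and has $L$ edges over it, which gives the second assertion. If $W$ has no polygons, then $N(W)$ is a vertex or an edge in no polygon, and the other assertions are clear. Otherwise $N(W)$ is connected, and any two distinct polygons $R,R'$ of $W$ are the first and last polygons of a gallery in $W$.

Let $U$ be a polygon that is not a polygon of $W$. If $U$ meets $R$ and $R'$, then this gallery has length two by Proposition~\ref{P:gallery}\eqref{I:shortcut}, so $U\cap R$ meets $U\cap R'$ by Proposition~\ref{P:helly}. Hence any two points of $U\cap N(W)$ are less than $\frac13|U|$ apart along $U$. Thus $N(W)$ is taut.

If $R$ and $R'$ both contain $v$, the gallery again has length two. The connected graph $R\cap R'$ then contains both $v$ and a door of $W$, so it contains an edge. Only finitely many polygons share an edge with $R$, so only finitely many polygons of $W$ contain $v$.
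\end{proof}

The second part of the next lemma is the purpose of adapted actions.

\begin{lemma}\label{L:cross}
Suppose that the walls $W$ and $W'$ cross. Then $N(W')$ contains a door of $W$. If $W$ and $W'$ contain hyperplanes $h$ and $h'$ of the same fiber $E_v$, then $h$ and $h'$ cross.
\end{lemma}

\begin{proof}
We claim that the walls have a common polygon, or contain hyperplanes that cross in some fiber. This gives the first assertion. Suppose the claim fails. The edges dual to $W$, together with the squares and cycles $\hat R$ containing them, form a connected set with no edge dual to $W'$. So some side $\mf b$ of $W'$ contains no endpoint of an edge dual to $W$. Likewise, some side $\mf a$ of $W$ contains no endpoint of an edge dual to $W'$. Then no edge leaves $\mf a\cap\mf b$. Since $Y$ is connected, $\mf a\cap\mf b=\emptyset$, a contradiction.

Now suppose $h$ and $h'$ do not cross. By the claim, the walls have a common polygon $R$ or a common door $w\ne v$. Take reduced paths in $\Theta$ from $h$ and from $h'$ that both end with an edge labeled $R$, or both end at hyperplanes with door $w$. They give two galleries starting at $v$. Their first polygons differ, because the hyperplanes dual to any one $\sigma_s$ pairwise cross. So the reverse of one gallery, followed by the other, is a gallery of length at least two. Its initial point lies in its last polygon, contrary to Proposition~\ref{P:gallery}\eqref{I:return}.
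\end{proof}

\subsection{Separating fibers}

\begin{proposition}\label{P:separate}
Any two distinct fibers $E_u$ and $E_v$ are separated by a wall, and the number of such walls tends to infinity with $d_X(u,v)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a geodesic from $u$ to $v$. A \textbf{horizontal door} is the projection of the midpoint of a horizontal edge. Call a horizontal door on $\gamma$ \textbf{good} if its wall has no other door on $\gamma$, and \textbf{bad} otherwise. Distinct good doors give distinct walls separating $E_u$ from $E_v$. Polygons have bounded length, so it suffices to show that every bad door lies in a polygon that contains a good one.

\textbf{Claim: a bad door $p$ is an endpoint of an arc in $\gamma\cap R$ longer than $\frac13|R|$, for some polygon $R$.}
Take a gallery from $p=p_0$ to another door $p_k$ on $\gamma$. The union of its polygons is convex, so it contains the arc of $\gamma$ from $p_0$ to $p_k$. If $k=1$, this arc suffices. Otherwise follow it until it first meets $R_2\cup\dots\cup R_k$. The part traversed lies in $R_1$ and ends in $R_1\cap R_2$, which contains $p_1$. Its length therefore exceeds $\frac12|R_1|-\frac16-\frac16(|R_1|-1)=\frac13|R_1|$. This proves the claim.

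For such an $R$, the arc $J=\gamma\cap R$ satisfies $\frac13(|R|+1)\le|J|\le\frac12|R|$. Since $L\ge3$, there is a horizontal door $p'$ within $\frac16$ of the midpoint of $J$. It cuts $J$ into two parts, each of length between $\frac16|R|$ and $\frac13|R|$. Suppose $p'$ is bad, and let $J'\subseteq\gamma\cap R'$ be the arc that the claim gives for $p'$. Then $R'\ne R$, since neither part of $J$ is longer than $\frac13|R|$. But $R\cap R'$ contains either all of $J'$ or one of the two parts of $J$. Both cases contradict Proposition~\ref{P:X}\eqref{I:piece}.
\end{proof}

\section{Relatively cubulating $G$}\label{S:dual}

The sides of the walls form a pocset under inclusion, and each vertex of $Y$ gives an orientation. Adjacent vertices are separated by exactly one wall, so by (C4) these orientations lie in a single CAT(0) cube complex $C$, on which $G$ acts. The hyperplanes of $C$ correspond to the walls, and they cross exactly when the walls do. Distinct vertices of one fiber are separated by a wall, and so are distinct fibers by Proposition~\ref{P:separate}. We may therefore regard the fibers as disjoint subcomplexes of $C$.

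By Lemmas~\ref{L:carrier} and~\ref{L:cross} and Proposition~\ref{P:helly}, \emph{the carriers of finitely many pairwise crossing walls have a common vertex in $X$}.

\subsection{Cocompactness}

\begin{proposition}\label{P:cocompact}
The action of $G$ on $C$ is cocompact.
\end{proposition}

\begin{proof}
Let $\mc F$ be a finite nonempty family of pairwise crossing walls, and let $v$ be a common vertex of their carriers. By (C3), it suffices to show that there are finitely many possibilities for $\mc F$ up to translation.

\textbf{Case 1: $v$ is a door of every member of $\mc F$.}
By Lemma~\ref{L:cross}, their hyperplanes in $E_v$ pairwise cross. So $\mc F$ is the set of walls dual to the edges of some cube of $E_v$. There are finitely many orbits of such cubes.

\textbf{Case 2: $v$ is not a door of some $W\in\mc F$.}
Then $N(W)$ contains an edge at $v$, so by Lemma~\ref{L:carrier} there are finitely many orbits of such pairs $(W,v)$. For each $W'\in\mc F$, the connected graph $N(W)\cap N(W')$ contains both $v$ and a door of $W$. So $N(W')$ contains one of the finitely many edges of $N(W)$ at $v$. Given $(W,v)$, this leaves finitely many possibilities for $W'$.
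\end{proof}

\subsection{Vertex stabilizers}

\begin{proposition}\label{P:stabilizer}
A vertex $\omega$ of $C$ that lies in no fiber has finite stabilizer.
\end{proposition}

\begin{proof}
For a vertex $v$ of $X$, let $\mc W_v$ be the finite set of walls that separate $\omega$ from all of $E_v$. None of them has $v$ as a door. Say that $v$ is \textbf{near} $\omega$ if $v\in N(W)$ for all $W\in\mc W_v$.

\textbf{Claim 1: $\mc W_v\ne\emptyset$ for every $v$.}
The orientation $\omega$ chooses a side of each hyperplane of $E_v$. Suppose two chosen halfspaces of $E_v$ are disjoint. The two walls do not cross, by Lemma~\ref{L:cross}, and the other three intersections of their sides meet $E_v$. So the two sides chosen by $\omega$ are disjoint in $Y$, which is impossible. By (C4), the choices therefore define a vertex of $E_v$. If $\mc W_v$ were empty, this vertex would be $\omega$.

\textbf{Claim 2: some vertex is near $\omega$.}
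Let $Q$ be a maximal cube containing $\omega$, let $\mc F$ be its family of walls, and let $v$ be a common vertex of their carriers. Suppose that $W'\in\mc W_v$ and $v\notin N(W')$. Then $W'\notin\mc F$, so $W'$ separates $Q$ from $E_v$. Consider the union of $E_v$, the horizontal paths over the edges at $v$, and the lifts of the polygons through $v$. It is connected and has no edge dual to $W'$, but it has an edge dual to each $W\in\mc F$. So each $W\in\mc F$ has dual edges in $C$ on both sides of $W'$, and therefore crosses $W'$. By (C2) and (C3), this contradicts the maximality of $Q$.

For $v$ near $\omega$, let $B_v$ be the set of edges at $v$ that lie in $N(W)$ for some $W\in\mc W_v$. It is finite and nonempty by Claim 1 and Lemma~\ref{L:carrier}.

\textbf{Claim 3: if a geodesic $\gamma$ joins vertices near $\omega$, then each vertex $v$ of $\gamma$ is near $\omega$, and the edges of $\gamma$ at $v$ lie in $B_v$.}
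Let $W\in\mc W_v$, and let $u\ne v$ be an endpoint of $\gamma$. If the part of $\gamma$ from $u$ to $v$ contains no door of $W$, then $E_u$ and $E_v$ lie on the same side of $W$, so $W\in\mc W_u$ and $u\in N(W)$. Whether or not it contains a door, this part therefore meets $N(W)$ at a point other than $v$. If $v$ is itself an endpoint, then $v\in N(W)$ by assumption. By convexity, $N(W)$ contains $v$ and the edges of $\gamma$ at $v$. This proves the claim.

Fix $u$ near $\omega$. By Claim 3 and the finiteness of the sets $B_v$, each ball about $u$ in $X$ contains finitely many vertices near $\omega$. Let $H$ be the stabilizer of $\omega$. For $g\in H$, the vertex $gu$ is near $\omega$, and every wall separating $E_u$ from $E_{gu}$ lies in $\mc W_u\cup g\mc W_u$. By Proposition~\ref{P:separate} the orbit $Hu$ is bounded, and hence finite. The stabilizer of $u$ in $H$ acts freely on the finite nonempty set $B_u$, so it is also finite. Thus $H$ is finite.
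\end{proof}

\subsection{The proofs of Theorems~\ref{T:adapted} and~\ref{T:main}}

\begin{proof}[Proof of Theorem~\ref{T:adapted}]
The action on $C$ is cocompact by Proposition~\ref{P:cocompact}, and $E_i$ embeds as the fiber over the vertex $A_i$. By Proposition~\ref{P:stabilizer}, a vertex with infinite stabilizer lies in a fiber. The points $g\in G$ have trivial stabilizer, so the vertex is $gz$ for a vertex $z$ of some $E_i$. Its stabilizer is $g\operatorname{Stab}_{A_i}(z)g\inv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:adapt}, each $(A_i,\mc P_i)$ has a relatively geometric action on a complex $E_i$ that is adapted to $S_i$. Theorem~\ref{T:adapted} gives a cocompact action of $G$ on $C$. Each $P\in\mc P_i$ fixes a point of $E_i\subseteq C$, and every vertex stabilizer of $C$ is admissible for $(G,\mc P)$. As recalled in Section~\ref{S:background}, this pair is relatively hyperbolic, so $\mc P$ is almost malnormal in $G$. By Lemma~\ref{L:admissible}, all cube stabilizers are admissible.
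\end{proof}

\begin{remark}
The empty collection is almost malnormal in any group. Taking every $\mc P_i$ to be empty, the same proof shows that $G$ acts properly and cocompactly on a CAT(0) cube complex whenever the factors do, with no hyperbolicity assumption. This is \cite[Theorem 1]{MS}.
\end{remark}

\end{document}
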